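\documentclass[amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Gravitational waves in Horndeski theory to all orders in the background curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear gravitational waves of the full Horndeski theory on exact cosmological backgrounds, without expanding in the Hubble rate $H$. For a constant scalar field we solve the wave equations to all orders in the value of the potential and obtain the redshift of frequency and wave number, with an explicit error bound that holds across the horizon. A scalar wave that moves test particles then always has a longitudinal component, even if it is massless. For a rolling scalar field we obtain the exact tidal field. On de Sitter space we give a necessary and sufficient condition for the ratio $P_l/P_b$ of the longitudinal and breathing amplitudes to be the same for all wavelengths and initial data. It holds on every stable scaling solution. In flat space $0\le P_l/P_b<1$. On scaling solutions the ratio takes every value except $1$, for every prescribed scalar speed and with luminal tensor waves. In particular, there are stable, luminal, purely longitudinal waves. With dust and radiation present, we derive the short-wavelength limit of the ratio and relate it to the quasistatic couplings of large-scale structure.
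\end{abstract}

\maketitle

\section{Introduction}

Since the first direct observation of gravitational waves (GWs) \cite{Abbott}, their polarization has become a practical test of gravity. A metric theory allows up to six polarizations \cite{Eardley}, and general relativity (GR) has two. Many alternatives to GR were proposed to explain cosmic acceleration, so their waves should be studied on the accelerating backgrounds that they produce. Horndeski theory \cite{Horndeski}, which contains Brans--Dicke (BD) theory, $f(R)$ gravity and kinetic gravity braiding \cite{KGB}, is the natural setting for this question.

The answer is known for flat space with a constant scalar field. Hou, Gong and Liu \cite{Hou} found, besides the $+$ and $\times$ modes, one scalar wave of mass $m$ whose longitudinal and breathing amplitudes obey
\begin{equation}\label{flat}
P_l/P_b=1-k^2/\omega^2=m^2/\omega^2 .
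\end{equation}
Zhu and Li \cite{Zhu} showed that the first equality holds for any purely scalar mode in the absence of a preferred frame. The flat-space classification is also the one used for Horndeski theory in a recent study for LISA \cite{LISA}.

\"Ozer and Delice \cite{OD} included a potential with a nonzero minimum, treating it as a small source on flat space in the manner of Ref.~\cite{Bernabeu}. They obtained the waves and their redshifts to first order in $H$, and compared a general potential with a linear potential and with vacuum energy. They left open the terms of order $H^2$ and the inclusion of cosmic fluids. Polarizations on a de Sitter background have since been discussed for $f(R)$ gravity \cite{Radhakrishnan}.

A second line of work allows general backgrounds but assumes short wavelengths \cite{Dalang,Ezquiaga,Kubota}. The closest to ours is that of Dalang, Fleury and Lombriser \cite{Dalang}, who found the metric carried by a scalar wave, including the effect of braiding, for $G_4=G_4(\phi)$ and $G_5=0$ in the eikonal approximation. Tidal fields of scalar cosmological perturbations have also been studied in GR \cite{Chu} and with a Weyl-squared term \cite{DDT}.

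Here we keep all four Horndeski functions and do not expand in $H$. We first complete the calculation of Ref.~\cite{OD} to all orders. We then allow the scalar field to roll, as it must in several of the cases compared there. Our main results are the exact polarization law (\ref{rigid}), the criterion (\ref{criterion}) behind it, and the determination of all ratios $P_l/P_b$ that it allows. To our knowledge these are new, as are the error bound (\ref{redshift}), the relation (\ref{slip}), and Eq.~(\ref{hf}) outside the class of Ref.~\cite{Dalang}. The cosmological perturbation equations from which we start are taken from the literature.

Section II gives the linearized equations, and Section III their background and wave solutions. Section IV treats the motion of test particles. Section V concerns redshifts and large-scale structure. Section VI compares the ways of producing a de Sitter background, and Section VII concludes.

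\section{Linearized Field Equations around Exact Cosmological Backgrounds}

We use the signature $(-+++)$, $X=-\frac12(\nabla\phi)^2$ and $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$. Matter is minimally coupled, and the gravitational Lagrangian is
\begin{align}\label{action}
L={}&K-G_3\Box\phi+G_4R+G_{4X}\left[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\right]+G_5G^{\mu\nu}\phi_{\mu\nu}\nonumber\\
&-\tfrac16G_{5X}\left[(\Box\phi)^3-3\Box\phi\,\phi_{\mu\nu}\phi^{\mu\nu}+2\phi^\mu{}_\nu\phi^\nu{}_\rho\phi^\rho{}_\mu\right],
\end{align}
where $K$ and $G_i$ are smooth functions of $(\phi,X)$. The background is $ds^2=-dt^2+a^2d\mathbf x^2$ with $H=\dot a/a>0$. A Fourier mode has comoving wave number $k\neq0$ and physical wave number $p=k/a$.

\subsection{Constant scalar field}

Define $U(\phi)=-K(\phi,0)$ and $G(\phi)=G_4(\phi,0)>0$. Write $g_{\mu\nu}=\bar g_{\mu\nu}+h_{\mu\nu}$ and $\phi=\phi_0+\varphi$, with $\bar R_{\mu\nu}=3H^2\bar g_{\mu\nu}$, and expand the action to second order.

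The constants $G_3(\phi_0,0)$ and $G_5(\phi_0,0)$ multiply total derivatives, and the terms with $G_{3X}$ and $G_{5X}$ are cubic. The other terms containing derivatives of $\varphi$ are already quadratic and can be evaluated on $\bar g$. Up to total derivatives,
\begin{equation}
-\varphi\Box\varphi\simeq-2X,\qquad
X\bar R+(\Box\varphi)^2-\varphi_{\mu\nu}\varphi^{\mu\nu}\simeq6H^2X,\qquad
\varphi\,\bar G^{\mu\nu}\varphi_{\mu\nu}\simeq-6H^2X .
\end{equation}
To this order, therefore, $L\simeq GR-U+Z_0X$ with $Z_0=K_X-2G_{3\phi}+6H^2(G_{4X}-G_{5\phi})$. The usual change to the Einstein frame, $\tilde g_{\mu\nu}=(G/G_0)g_{\mu\nu}$ with $G_0=G(\phi_0)$, gives
\begin{equation}
\tilde L\simeq G_0\tilde R+Z\tilde X-G_0^2\,U/G^2,\qquad Z=Z_0+3G'^2/G .
\end{equation}
This is GR with a minimally coupled field. We assume $Z>0$. The background equations at $\phi_0$ are
\begin{equation}\label{vac}
H^2=\frac{U}{6G},\qquad U'=2\sigma U,\qquad \sigma\equiv\frac{G'}{G}.
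\end{equation}
Since $\phi_0$ is a stationary point of $U/G^2$, the perturbations decouple. The tensor $\tilde h_{\mu\nu}$ obeys the linearized Einstein equations with $\Lambda=3H^2$, and
\begin{equation}\label{KG}
h_{\mu\nu}=\tilde h_{\mu\nu}-\sigma\varphi\,\bar g_{\mu\nu},\qquad
(\bar\Box-m^2)\varphi=0,\qquad
m^2=\frac{U''-12H^2(G''+G'^2/G)}{Z}.
\end{equation}
For $H=0$ this is the mass of Refs.~\cite{Hou,OD}. For $f(R)$ gravity it gives the known value $m^2=(f'/f''-R)/3$ \cite{Radhakrishnan}.

\subsection{Rolling scalar field}

Now let $\dot\phi\ne0$. In the notation of Kobayashi, Yamaguchi and Yokoyama \cite{KYY}, the Friedmann equation is $\mathcal E+\rho=0$, where
\begin{align}\label{E}
\mathcal E={}&2XK_X-K+6X\dot\phi HG_{3X}-2XG_{3\phi}-6H^2G_4+24H^2X(G_{4X}+XG_{4XX})-12HX\dot\phi G_{4\phi X}\nonumber\\
&-6H\dot\phi G_{4\phi}+2H^3X\dot\phi(5G_{5X}+2XG_{5XX})-6H^2X(3G_{5\phi}+2XG_{5\phi X}).
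\end{align}
The perturbations depend on four background functions,
\begin{align}
\mathcal F_T&=2[G_4-X(\ddot\phi G_{5X}+G_{5\phi})],&
\mathcal G_T&=2[G_4-2XG_{4X}-X(H\dot\phi G_{5X}-G_{5\phi})],\nonumber\\
\Theta&=-\tfrac16\partial_H\mathcal E,&
\Sigma&=X\partial_X\mathcal E+\tfrac12H\partial_H\mathcal E ,\label{four}
\end{align}
where $\partial_X$ also acts on $\dot\phi=\pm\sqrt{2X}$. We assume throughout that $\mathcal F_T,\mathcal G_T>0$ and $\Theta\neq0$, and define
\begin{equation}\label{defs}
c_T^2=\frac{\mathcal F_T}{\mathcal G_T},\quad
\lambda=\frac{\mathcal G_T}{\Theta},\quad
\vartheta=H+\frac{\dot{\mathcal G}_T}{\mathcal G_T},\quad
A=\lambda\vartheta-c_T^2,\quad B=\lambda H-1,\quad
\mathcal Q=3+\frac{\lambda\Sigma}{\Theta}.
\end{equation}
The two tensor modes obey $\ddot h_{ij}+(\vartheta+2H)\dot h_{ij}+c_T^2p^2h_{ij}=0$, and no vector mode propagates.

For scalar modes we choose the gauge $\delta\phi=0$,
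\begin{equation}
ds^2=-(1+2\alpha)dt^2+2\partial_i\beta\,dt\,dx^i+a^2(1+2\zeta)d\mathbf x^2 .
\end{equation}
We allow dust ($I=d$, $c_d^2=0$) and a radiation fluid ($I=r$, $c_r^2=1/3$), with velocities $u_i=\partial_iv_I$. Let $\varrho_I=(1+c_I^2)\rho_I$, $q=\sum_I\varrho_Iv_I$ and $\delta\rho=\sum_I\delta\rho_I$. The $00$, $0i$ and traceless $ij$ field equations are \cite{KYY,DKT,BS}
\begin{align}
\Sigma\alpha+3\Theta\dot\zeta+p^2(\Theta\beta+\mathcal G_T\zeta)&=\delta\rho/2,\label{00}\\
\Theta\alpha-\mathcal G_T\dot\zeta&=-q/2,\label{0i}\\
\alpha+\dot\beta+\vartheta\beta+c_T^2\zeta&=0 .\label{ij}
\end{align}
Each fluid obeys
\begin{equation}\label{fluid}
\partial_t(\delta\rho_I/\varrho_I)+3\dot\zeta=p^2(v_I-\beta),\qquad
\dot v_I-3Hc_I^2v_I+\alpha+c_I^2\,\delta\rho_I/\varrho_I=0 .
\end{equation}
The remaining field equations follow from the Bianchi identities, because $k\neq0$ and $\dot\phi\neq0$.

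It is useful to replace $\beta$ by $w=\beta+\lambda\zeta$. By Eq.~(\ref{ij}), the Bardeen potentials $\Phi=\alpha+\dot\beta$ and $\Psi=-\zeta-H\beta$ then contain no derivatives:
\begin{equation}\label{bardeen}
\Phi=A\zeta-\vartheta w,\qquad \Psi=B\zeta-Hw .
\end{equation}
Equation (\ref{0i}) gives $\alpha=\lambda\dot\zeta-q/2\Theta$. Inserting this in Eqs.~(\ref{00}) and (\ref{ij}), we find
\begin{equation}\label{system}
\mathcal Q\dot\zeta=-p^2w+\frac{\delta\rho}{2\Theta}+\frac{\Sigma q}{2\Theta^2},\qquad
\dot w=(A+\dot\lambda)\zeta-\vartheta w+\frac{q}{2\Theta}.
\end{equation}
In terms of $n_I=\delta\rho_I/\varrho_I+3\zeta$ and $V_I=v_I-\beta$, the system is closed by
\begin{gather}
\dot n_I=p^2V_I,\qquad \dot V_I=-\Phi-c_I^2(n_I+3\Psi-3HV_I),\nonumber\\
q=\sum_I\varrho_I(V_I+w-\lambda\zeta),\qquad \delta\rho=\sum_I\varrho_I(n_I-3\zeta).\label{system2}
\end{gather}
The squared speed of short scalar waves will be seen to be
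\begin{equation}\label{cs}
c_s^2=\frac{\mathcal S}{\mathcal Q},\qquad \mathcal S=A+\dot\lambda-\frac{\lambda}{2\Theta}\sum_I\varrho_I .
\end{equation}
We call a background \emph{stable} if $\mathcal Q>0$ and $\mathcal S>0$ in addition to the assumptions above. These are the usual conditions against ghosts and gradient instabilities.

\section{Exact Background and Gravitational Wave Solutions}

\subsection{Background solutions}

By Eq.~(\ref{vac}), de Sitter solutions with a constant scalar correspond to stationary points of $U/G^2$ with $U>0$. If $\sigma U\neq0$, a minimum of $U$ itself is not a solution. To first order in $U$, the solution is displaced from a nondegenerate minimum by $2\sigma U/U''$. The background scalar profile of Ref.~\cite{OD} is the expansion near the origin of this constant plus a static solution of the homogeneous Klein--Gordon equation.

A second class of de Sitter solutions arises when $K$ and all $G_i$ equal $e^{\gamma\phi}$ times functions of $X$. This includes all shift-symmetric theories ($\gamma=0$). We call a solution of such a theory with no fluids, constant $H$ and constant $\dot\phi\ne0$ a \emph{scaling solution}. The four functions (\ref{four}) are then proportional to $e^{\gamma\phi}$. All quantities in Eq.~(\ref{defs}) are therefore constant, and $\mathcal S=A$.

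We shall need an explicit family. In Planck units, fix a constant $H>0$, put $Y=2X/H^2-1$, and take
\begin{equation}\label{family}
K=H^2e^{\gamma\phi}(b_0+b_1Y+b_2Y^2),\qquad G_3=b_3e^{\gamma\phi}Y,\qquad G_4=\tfrac12e^{\gamma\phi},\qquad G_5=0 .
\end{equation}
For $G_4=G_4(\phi)$ and $G_5=0$, the second background equation is \cite{KYY}
\begin{equation}
K-2X(G_{3\phi}+\ddot\phi G_{3X})+2(3H^2+2\dot H)G_4+2(\ddot\phi+2H\dot\phi)G_{4\phi}+4XG_{4\phi\phi}=0 .
\end{equation}
For $a=e^{Ht}$ and $\phi=Ht$ we have $Y=0$, and this equation and $\mathcal E=0$ reduce to
\begin{equation}\label{b01}
b_0=-3-2\gamma-\gamma^2,\qquad 2b_1=\gamma-\gamma^2-6b_3 .
\end{equation}
The scalar equation follows from these two. We find $c_T=1$ and
\begin{equation}\label{famAB}
1+B=\frac1{1+\gamma/2-b_3},\qquad 1+A=(1+\gamma)(1+B),\qquad
\mathcal Q=3+(1+B)^2\left[b_1+4b_2+(12-\gamma)b_3-3-3\gamma\right].
\end{equation}
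Given $A>0$, $B>-1$ and $\mathcal Q>0$, the second relation fixes $\gamma$, the first fixes $b_3$, and the third fixes $b_2$. Hence \emph{every such triple $(A,B,\mathcal Q)$ is realized by a stable scaling solution with $c_T=1$.}

The member $b_2=b_3=0$ with $\gamma>0$ is BD theory with the linear potential $U=2\Lambda_1\phi_{\rm BD}$. Here $\phi_{\rm BD}=G_4$, $\gamma=1/(1+\omega_{\rm BD})$ and $2\Lambda_1=(2+\gamma)(3+\gamma)H^2$. For this known solution \cite{Barrow}, Eq.~(\ref{famAB}) gives
\begin{equation}\label{BD}
A=-B=\mathcal Q=\frac1{2\omega_{\rm BD}+3},\qquad c_s=1 .
\end{equation}

\subsection{Wave solutions}

For a constant scalar, the plane waves of Eq.~(\ref{KG}) are $\varphi\propto a^{-3/2}H^{(1,2)}_\nu(p/H)e^{i\mathbf k\cdot\mathbf x}$, with Hankel functions of order $\nu=(9/4-m^2/H^2)^{1/2}$.

To describe a source at the origin, we use the proper distance $r=a|\mathbf x|$ and put $z=Hr$. The wave equation becomes $(D^2+3HD-\nabla_r^2+m^2)\varphi=0$, where $D=\partial_t+Hr\partial_r$. Substituting $\varphi=e^{-i\omega t}r^\ell F(z^2)Y_{\ell n}$ gives the hypergeometric equation with parameters $(a_+,a_-;\ell+\frac32)$, where $2a_\pm=\ell+\frac32\pm\nu-i\omega/H$. Its exponents at the horizon $z=1$ are $0$ and $i\omega/H$. The outgoing wave is the solution that is smooth there,
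\begin{equation}\label{outgoing}
\varphi=e^{-i\omega t}\,r^\ell\,{}_2F_1\!\left(a_+,a_-;1-i\omega/H;1-z^2\right)Y_{\ell n},\qquad r>0 .
\end{equation}
These mode functions are standard \cite{Higuchi}. Through Eq.~(\ref{KG}) they give the scalar radiation of Horndeski theory to all orders in the potential.

On a stable scaling solution, Eqs.~(\ref{bardeen}) and (\ref{system}) reduce to
\begin{equation}\label{wscal}
\Phi=\dot w,\qquad \ddot w+\vartheta\dot w+c_s^2p^2w=0 .
\end{equation}
The solutions are $w\propto x^{j}H^{(1,2)}_j(x)$, with $x=c_sp/H$ and $j=\vartheta/2H$.

Finally, consider any smooth stable rolling background on a compact time interval. If radiation is present, assume $c_s^2\neq1/3$ on this interval; otherwise omit the radiation variables. For $y=(\zeta,kw,n_d/k,kV_d,n_r,kV_r)$, Eqs.~(\ref{system}) and (\ref{system2}) take the form $\dot y=(kM+N_0+N_1/k)y$. The three matrices are smooth and independent of $k$, and
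\begin{equation}
My=\left(-\frac{y_2}{a^2\mathcal Q}+\frac{\rho_dy_3}{2\Theta\mathcal Q},\ \ \mathcal Sy_1,\ \ 0,\ \ -Ay_1,\ \ \frac{y_6}{a^2},\ \ -(A+B)y_1-\frac{y_5}3\right).
\end{equation}
The eigenvalues of $M$ are $\pm ic_s/a$, $\pm i/(\sqrt3a)$ and a double zero. Its kernel, given by $y_1=y_5=y_6=0$ and $y_2=a^2\rho_dy_3/2\Theta$, is two-dimensional. Thus $M$ is smoothly diagonalizable with imaginary spectrum. Gronwall's inequality in the diagonalizing basis then bounds the propagator uniformly for large $k$.

Let $e(t)$ be an eigenvector for the simple eigenvalue $-ic_s/a$. Its first component is nonzero, since $y_1=0$ would force $y_2=y_3=y_4=0$, and then $y_5=y_6=0$ because $c_s^2\ne1/3$. By solving a scalar linear differential equation, we normalize $e$ so that the corresponding left eigenvector annihilates $\dot e-N_0e$. There is then a smooth $\hat e$ with $(M+ic_s/a)\hat e=\dot e-N_0e$, and
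\[
(e+\hat e/k)\exp\Big(-ik\int c_s\,dt/a\Big)
\]
solves the system up to a residual $O(1/k)$. By Duhamel's formula, it differs by $O(1/k)$ from the exact solution with the same initial value. We call this exact solution the \emph{scalar wave}. Since $\ddot y=k^2M^2y+O(k)$, it satisfies
\begin{equation}\label{short}
\ddot\zeta=-c_s^2p^2\zeta+O(k),\qquad w=O(1/k),\qquad q,\beta=O(1),\qquad \dot\zeta,\dot q,\dot\beta=O(k),
\end{equation}
uniformly on the interval, with $|\zeta|$ bounded above and away from zero.

\section{The Effects of the Waves on Free Particles}

Neighboring free particles obey $d^2\xi^i/d\tau^2=-E_{ij}\xi^j$, where $E_{ij}=R_{i0j0}$ in their orthonormal frame. On the background, $\bar E_{ij}=-(\dot H+H^2)\delta_{ij}$. Tensor waves add $-\frac12(\ddot h_{ij}+2H\dot h_{ij})$, which contains the $+$ and $\times$ polarizations.

For scalar modes we use the Newtonian gauge, $ds^2=-(1+2\Phi)dt^2+a^2(1-2\Psi)d\mathbf x^2$. The normals to its slices have lapse $N=1+\Phi$, no shear, and expansion rate $\mathcal H=H-\dot\Psi-H\Phi$. The Ricci identity gives
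\begin{equation}
E_{ij}=N^{-1}D_iD_jN-\left(N^{-1}\dot{\mathcal H}+\mathcal H^2\right)\delta_{ij},
\end{equation}
where $D_i$ is the spatial covariant derivative. A first-order boost or rotation does not change this expression, because $\bar R_{0ijk}=0$ and $\bar E_{ij}\propto\delta_{ij}$. It therefore also holds for freely falling observers who are comoving at zeroth order.

Their proper time is $t+\delta\tau$ with $\delta\dot\tau=\Phi$. We subtract $\bar E_{ij}$ at equal proper time and obtain
\begin{equation}\label{tidal}
\delta E_{ij}=a^{-2}\partial_i\partial_j\Phi+\delta_{ij}\,(\partial_t+2H)\big(\dot\Psi+H\Phi+\dot H\delta\tau\big).
\end{equation}
The clock term vanishes on de Sitter space. Otherwise we set $\delta\tau=0$ at the initial time. For a wave along the third axis, $\delta E_{ij}={\rm diag}(P_b,P_b,P_l)$, which defines the breathing and longitudinal amplitudes.

\subsection{Constant scalar field}

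In vacuum GR the Bardeen potentials of $\tilde h_{\mu\nu}$ vanish for $k\neq0$. Equation (\ref{KG}) thus gives $\Phi=-\Psi=\psi\equiv-\sigma\varphi/2$. Using $\ddot\psi+3H\dot\psi+(p^2+m^2)\psi=0$ in Eq.~(\ref{tidal}), we find
\begin{equation}\label{constpol}
P_l=(m^2+2H^2)\psi+2H\dot\psi,\qquad P_b=P_l+p^2\psi .
\end{equation}
For $H=0$ this reduces to Eq.~(\ref{flat}).

Suppose that $P_l$ vanishes on a time interval. Then $\psi\propto e^{\kappa_0t}$ for a constant $\kappa_0$, and the wave equation requires $(\kappa_0^2+3H\kappa_0+m^2+k^2e^{-2Ht})\psi=0$. This forces $\psi=0$. Hence \emph{on de Sitter space with a constant scalar and $\sigma\ne0$, every nonzero scalar plane wave has a longitudinal component, whatever its mass.}

For example, when $m=0$ the positive-frequency mode is $\psi\propto(1-ix)e^{ix}$ with $x=p/H$, and
\begin{equation}
\frac{P_l}{P_b}=\frac{2(1-ix-x^2)}{2-2ix-x^2-ix^3}=-\frac{2iH}{p}+O(H^2/p^2).
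\end{equation}
This correction is very small at detector frequencies. A rolling scalar, in contrast, changes the ratio at order one.

\subsection{Rolling scalar field on de Sitter space}

The definitions of $\Phi$ and $\Psi$ give $\dot\Psi+H\Phi=H\alpha-\dot\zeta-\dot H\beta$. With Eqs.~(\ref{0i}) and (\ref{bardeen}), the exact amplitudes on any rolling background are
\begin{equation}\label{general}
P_b=(\partial_t+2H)\left[B\dot\zeta-\frac{Hq}{2\Theta}+\dot H(\delta\tau-\beta)\right],\qquad
P_l-P_b=-p^2(A\zeta-\vartheta w).
\end{equation}

Consider a stable de Sitter solution without fluids, with any rolling $\phi(t)$, and define
\begin{equation}
\kappa=B/\mathcal Q .
\end{equation}
Equation (\ref{system}) gives $a^2B\dot\zeta=-k^2\kappa w$. Since $\partial_t+2H=a^{-2}\partial_t\,a^2$, it follows that $P_b=-p^2\partial_t(\kappa w)$. Using $\dot w=\mathcal S\zeta-\vartheta w$, we obtain
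\begin{equation}\label{matrix}
\begin{pmatrix}P_b\\ P_l-P_b\end{pmatrix}
=-p^2\begin{pmatrix}\kappa\mathcal S&\dot\kappa-\kappa\vartheta\\ A&-\vartheta\end{pmatrix}
\begin{pmatrix}\zeta\\ w\end{pmatrix}.
\end{equation}
The matrix does not depend on $k$, and $(\zeta,w)$ are free data at any instant. All waves therefore share one polarization pattern precisely when the determinant vanishes. Since $\mathcal S=A+\dot\lambda$, \emph{the pattern is independent of wavelength and initial data if and only if}
\begin{equation}\label{criterion}
A\dot\kappa+\kappa\vartheta\dot\lambda=0 .
\end{equation}

On a scaling solution $\dot\kappa=\dot\lambda=0$, so the criterion holds. Moreover $\dot w=\Phi$, which gives $P_b=-\kappa p^2\Phi$. Superposing Fourier modes, we arrive at our main result. \emph{On every stable scaling solution of Horndeski theory, and at every wavelength,}
\begin{equation}\label{rigid}
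\delta E_{ij}=\frac1{a^2}\left(\partial_i\partial_j+\kappa\,\delta_{ij}\nabla^2\right)\Phi,\qquad
\frac{P_l}{P_b}=1+\frac1\kappa,\qquad \kappa=\frac{B}{A}\,c_s^2 .
\end{equation}
There is no correction in $H/p$, even outside the horizon. The tidal field of a nonzero wave cannot vanish identically, since $\Phi\equiv0$ implies $w\equiv0$ by Eq.~(\ref{wscal}), and then $\zeta\equiv0$ because $A>0$.

We can now determine which ratios occur. Stability makes $\kappa$ finite, so $P_l/P_b=1$ is excluded. Conversely, let a real number $\kappa$ and a speed $c_s>0$ be given. Choose $A>0$ so small that $B=\kappa A/c_s^2>-1$, and put $\mathcal Q=A/c_s^2$. By Section III\,A, a member of the family (\ref{family}) has these values. Therefore, \emph{for each $c_s>0$, the ratios realized on stable scaling solutions are exactly}
\begin{equation}\label{range}
P_l/P_b\in(\mathbb R\cup\{\infty\})\setminus\{1\},
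\end{equation}
\emph{and all of them occur with $c_T=1$.}

The wave is purely breathing for $\kappa=-1$, traceless for $\kappa=-1/3$, and purely longitudinal for $\kappa=0$. Each case is possible with $c_s=1$. There is no conflict with Ref.~\cite{Zhu}, because $\nabla_\mu\phi$ selects a frame even though the metric is maximally symmetric.

\subsection{Backgrounds with dust and radiation}

For the scalar wave of Section III\,B, we insert the estimates (\ref{short}) in Eq.~(\ref{general}). This gives $P_b=-p^2[Bc_s^2\zeta+O(1/k)]$ and $P_l-P_b=-p^2[A\zeta+O(1/k)]$. Thus, \emph{on any background satisfying the assumptions of that construction, and wherever $B\neq0$,}
\begin{equation}\label{hf}
\frac{P_l}{P_b}=1+\frac{A}{Bc_s^2}+O(1/k),\qquad
\frac AB=1+\alpha_T+\frac{2(\alpha_M-\alpha_T)}{\alpha_B}.
\end{equation}
Here we used the functions of Bellini and Sawicki \cite{BS}, which satisfy $c_T^2=1+\alpha_T$, $\vartheta=(1+\alpha_M)H$ and $\lambda H=2/(2-\alpha_B)$. If $B=0$ and $A\ne0$, the wave becomes purely longitudinal as $k\to\infty$.

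The flat-space rule (\ref{flat}) would give $1-c_s^{-2}$, so it survives in this limit only when $A+B=0$. For $G_4=G_4(\phi)$ and $G_5=0$ we have
\begin{equation}\label{reduced}
\frac AB=\frac{XG_{3X}+G_{4\phi}}{XG_{3X}-G_{4\phi}} .
\end{equation}
By Eq.~(\ref{bardeen}), this is the short-wavelength limit of $\Phi/\Psi$. The same value follows from Eqs.~(37) and (39) of Ref.~\cite{Dalang} when their tensor mode is set to zero and the sign convention for $G_3$ is reversed. This is an independent check of our equations.

\section{Cosmological and Observational Effects}

\subsection{Effective frequency and wave number to all orders}

We return to a constant scalar and the outgoing wave (\ref{outgoing}), with $0\le m<\omega$. Let $k_0=\sqrt{\omega^2-m^2}$ and $v=k_0/\omega$, and let $\Xi(t,r)$ be the phase of the wave. A comoving observer measures the wave number $k_{\rm eff}=\partial_r\Xi$ and the frequency $\omega_{\rm eff}=-D\Xi$. Since $\partial_t\Xi=-\omega$, these obey the exact relation
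\begin{equation}\label{killing}
\omega_{\rm eff}=\omega-z\,k_{\rm eff}.
\end{equation}

To find $k_{\rm eff}$, put $f=1-z^2$, $dr_*=dr/f$ and $t_s=t-\ln|f|/2H$, and write $\varphi=e^{-i\omega t_s}\chi(r)Y_{\ell n}/r$. On either side of the horizon,
\begin{equation}\label{radial}
\frac{d^2\chi}{dr_*^2}=(-W^2+g)\chi,\qquad W^2=k_0^2+m^2z^2,\qquad g=f\left[\frac{\ell(\ell+1)}{r^2}-2H^2\right].
\end{equation}
We use Olver's form of the Liouville--Green theorem (Ref.~\cite{Olver}, Chapter 6, Theorem 2.2). For $W>0$ it provides a solution $\chi=W^{-1/2}e^{i\int Wdr_*}(1+\epsilon)$ with
\begin{equation}
|\epsilon|,\ \frac1W\left|\frac{d\epsilon}{dr_*}\right|\le e^{\mathcal V}-1,\qquad
\mathcal V=\int\left|W^{-1/2}\frac{d^2W^{-1/2}}{dr_*^2}-\frac gW\right||dr_*| .
\end{equation}
The integral starts from any chosen base point, finite or infinite, for which it converges. We choose the horizon.

With $s=m^2z^2/W^2\in[0,1)$, differentiation gives
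\begin{equation}
\mathcal V=\int\left|\frac{H^2}2\left[s\Big(3-\frac52s\Big)-\frac{m^2}{W^2}\Big(1-\frac52s\Big)\right]+2H^2-\frac{\ell(\ell+1)}{r^2}\right|\frac{|dr|}W .
\end{equation}
Now $0\le s(3-\frac52s)\le\frac9{10}$, $|1-\frac52s|\le\frac32$ and $W\ge k_0$. The integrand is therefore at most $[3H^2/v^2+\ell(\ell+1)/r^2]/k_0$, and
\begin{equation}
\mathcal V\le|1-z|\,\delta,\qquad \delta\equiv\frac1{k_0}\left[\frac{3H}{v^2}+\frac{\ell(\ell+1)}r\right].
\end{equation}
At the horizon $W\to\omega$ and $\epsilon\to0$, so this solution has no ingoing part. On each side it is thus a constant multiple of the wave (\ref{outgoing}).

Its phase gives $k_{\rm eff}=(W-\omega z)/f+{\rm Im}[\partial_r\epsilon/(1+\epsilon)]$. Since $W^2-\omega^2z^2=k_0^2f$, the first term equals $k_0^2/(W+\omega z)$. For $\mathcal V\le1/4$ we have $(e^{\mathcal V}-1)/(2-e^{\mathcal V})\le2\mathcal V$. The second term is then at most $2W\mathcal V/|f|\le2W\delta/(1+z)\le2\omega\delta$ in modulus. Hence, \emph{whenever $|1-z|\delta\le1/4$,}
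\begin{equation}\label{redshift}
\left|k_{\rm eff}-\frac{k_0^2}{\omega z+\sqrt{k_0^2+m^2z^2}}\right|\le2\omega\delta .
\end{equation}
The bound extends to $z=1$ by continuity. The main term is the familiar redshift of momentum along a geodesic, and the bound shows that the exact wave follows it without requiring $z\ll1$.

Up to this error, expansion in $z$ gives
\begin{equation}\label{expansion}
k_{\rm eff}=k_0-\omega z+\Big(k_0+\frac{m^2}{2k_0}\Big)z^2+O(z^3),\qquad
\omega_{\rm eff}=\omega-k_0z+\omega z^2+O(z^3).
\end{equation}
The quadratic terms are those of first order in the potential, which were left open in Ref.~\cite{OD}. The master functions of the tensor waves obey Eq.~(\ref{radial}) with $m=0$ and without the term $2H^2$ \cite{KI}. The same bound applies to them, with main terms $\omega_{\rm eff}=k_{\rm eff}=\omega/(1+z)$.

The linear term of $\omega_{\rm eff}$ agrees with Ref.~\cite{OD}. The wave number defined there, $k_0-\omega z/2$, is the average of the local wave number over the distance to the source. The ratios of frequency shift to wave number shift found there, $2$ for tensor waves and $2v$ for scalar waves, refer to that average. For the locally measured quantities, the corresponding ratios are $1$ and $v$.

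\subsection{Polarization and large-scale structure}

The functions $A$ and $B$ also govern the response to slowly evolving dust perturbations on a rolling background. Define $\mu_\Phi$ and $\mu_\Psi$ by $-p^2\Phi=\mu_\Phi\,\delta\rho/2\mathcal G_T$ and $-p^2\Psi=\mu_\Psi\,\delta\rho/2\mathcal G_T$. In our notation, the known small-scale quasistatic results \cite{DKT,BS} are
\begin{equation}
\mu_\Phi=c_T^2+A^2/\mathcal S,\qquad \mu_\Psi=1+AB/\mathcal S .
\end{equation}
For $AB\ne0$, combining them with Eq.~(\ref{hf}) gives
\begin{equation}\label{slip}
\lim_{k\to\infty}\frac{P_l}{P_b}=1+\frac1{c_s^2}\,\frac{\mu_\Phi-c_T^2}{\mu_\Psi-1}.
\end{equation}
Unlike our other results, this relation relies on the quasistatic approximation for the matter perturbations. For example, if $c_T=1$ and there is a fifth force but no gravitational slip ($\mu_\Phi=\mu_\Psi\neq1$), the ratio must be $1+c_s^{-2}$. Equation (\ref{slip}) is a scalar counterpart of the connection between slip and tensor propagation found by Saltas, Sawicki, Amendola and Kunz \cite{Saltas}.

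\section{A Comparison of Different Origins of the de Sitter Background}

\"Ozer and Delice \cite{OD} observed that the scalar wave depends on how the cosmological constant is introduced. Table \ref{tab} gives this comparison on exact backgrounds.

\begin{table}[h]
\caption{Scalar plane waves on exact de Sitter backgrounds. The $+$ and $\times$ modes are present in every case.}
\label{tab}
\begin{tabular}{|l|l|l|l|}\hline
Origin of the expansion & Scalar field & Mass or speed & Scalar polarization\\ \hline\hline
General potential, $\sigma\ne0$ & constant & Eq.~(\ref{KG}) & Eq.~(\ref{constpol}), $P_l\not\equiv0$\\ \hline
Vacuum energy & constant, $G'=0$ & $m^2=-12H^2G''/Z$ & none\\ \hline
Linear potential & constant, $2\phi_0G'=G$ & $m^2=-6H^2(G^2)''/(GZ)$ & Eq.~(\ref{constpol}), $P_l\not\equiv0$\\ \hline
Linear potential in BD theory & scaling & $c_s=1$ & $P_l=0$\\ \hline
Shift-symmetric braiding & scaling & $c_s^2=A/\mathcal Q$ & $P_l/P_b=1+c_s^{-2}$\\ \hline
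Family (\ref{family}) & scaling & any $c_s>0$ & any ratio except $1$\\ \hline
\end{tabular}
\end{table}

For vacuum energy, $U'=0$ and $U\neq0$, so Eq.~(\ref{vac}) forces $\sigma=0$. A constant scalar then produces no scalar polarization at all. Where $\sigma\ne0$, the field cannot stay constant.

A linear potential allows a constant scalar only where $2\phi_0G'=G$. The squared mass is then in general nonzero, of order $H^2$, and can have either sign. BD theory has no such point. On its scaling solution, Eq.~(\ref{BD}) gives $\kappa=-1$. The pure breathing mode found at leading order in Ref.~\cite{OD} is therefore exact at all wavelengths in this case, which by Section IV\,A would be impossible with a constant scalar.

For kinetic gravity braiding, $G_4$ is constant and $G_5=0$, so $A=B$ and $\kappa=c_s^2$. With a constant scalar these theories have only tensor polarizations \cite{OD}. On their stable self-accelerating scaling solutions they have a scalar polarization whose longitudinal part exceeds its breathing part.

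\section{Conclusions}

We have obtained the linear waves of Horndeski theory and their tidal fields without expanding in the background curvature. For a constant scalar, Eqs.~(\ref{KG}), (\ref{constpol}) and (\ref{redshift}) extend the first-order results of Ref.~\cite{OD} to all orders. For a rolling scalar, the speed of the wave no longer determines its polarization. On scaling solutions the polarization is fixed at all wavelengths by one constant, and every mixture of breathing and longitudinal motion except the isotropic one occurs in a stable theory with luminal tensor waves. A measured violation of Eq.~(\ref{flat}) would therefore not by itself exclude Horndeski theory.

These results concern linear waves on homogeneous backgrounds, seen by observers at rest in the cosmological frame. We have excluded the degenerate case $\Theta=0$ and, in Eq.~(\ref{hf}), the resonance $c_s^2=1/3$ with radiation. We have not computed the amplitude emitted by a given source, nor the effect of screening near a source or detector. Both are needed before the polarizations found here can be compared with data.

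\end{document}
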